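\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Strong solutions of first order Mean Field Games]{On monotonicity and strong solutions of first order Mean Field Game systems with a common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study first order Mean Field Games with a Brownian common noise. For couplings which are merely monotone, we show that a solution adapted to the noise exists for every initial distribution with a finite first moment. It is unique if this distribution does not charge $(d-1)$-rectifiable sets, and the dimension $d-1$ is optimal. Earlier results required strict monotonicity and a bounded initial density. We also construct the optimal paths for general convex Hamiltonians, which answers a question of Cardaliaguet and Souganidis. Finally, monotonicity cannot be removed: there are smooth bounded couplings for which no adapted solution exists.
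\end{abstract}
\maketitle

\section{Introduction}

This paper is about the Mean Field Game (MFG for short) system
\begin{equation}\label{MFG0}
\begin{cases}
du_t=[-\beta\Delta u_t+H(Du_t,x)-F(x,m_t)-2\beta\dv v_t]\,dt+\sqrt{2\beta}\,v_t\cdot dW_t,\\
dm_t=[\beta\Delta m_t+\dv(m_tD_pH(Du_t,x))]\,dt-\dv(m_t\sqrt{2\beta}\,dW_t),\\
u_T=G(\cdot,m_T),\qquad m_0=\bar m_0,
\end{cases}
\end{equation}
set in $\R^d\times(0,T)$. All the players are moved by the same Brownian motion $W$, and there is no individual noise. We ask when \eqref{MFG0} has a strong solution, that is, one adapted to $W$, and when this solution is unique. We show that the monotonicity condition of Lasry and Lions \cite{LL} suffices without any strictness. We also show that, in its absence, strong solutions may fail to exist even for smooth data.

As in \cite{CDLL,CS}, the system is understood through the shift $\tilde u_t(x)=u_t(x+\sqrt{2\beta}W_t)$, $\tilde m_t=(id-\sqrt{2\beta}W_t)\sharp m_t$. The data become random,
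\begin{equation}\label{shift}
\tilde H_t(p,x)=H(p,x+\sqrt{2\beta}W_t),\quad \tilde F_t(x,m)=F\big(x+\sqrt{2\beta}W_t,(id+\sqrt{2\beta}W_t)\sharp m\big),
\end{equation}
and likewise for $G$. Once the tildes are dropped, the system reads
\begin{equation}\label{MFG}
\begin{cases}
du_t=[H_t(Du_t,x)-F_t(x,m_t)]\,dt+dM_t,\qquad &u_T=G(\cdot,m_T),\\
\partial_tm_t=\dv(m_tD_pH_t(Du_t,x)),&m_0=\bar m_0,
\end{cases}
\end{equation}
where $M$ is an unknown martingale. We work with \eqref{MFG} for general adapted data.

Cardaliaguet and Souganidis \cite[Theorem 3.3]{CS} proved that \eqref{MFG} has a unique strong solution if $F$ and $G$ are strongly monotone, $F$ is strictly monotone, the data are continuous in time, and $\bar m_0$ has a bounded density and a second moment. They applied this result to the master equation in \cite{CS2}. Cardaliaguet, Seeger and Souganidis \cite{CSS} allowed a degenerate individual noise. Still in the class of bounded densities, they built weak solutions, which are adapted to a larger filtration, without monotonicity. They showed that these are unique and strong when the couplings are strictly monotone \cite[Theorem 4.2]{CSS}.

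Weak solutions go back to Carmona, Delarue and Lacker \cite{CDL}, who also obtained strong ones under monotonicity when optimal controls are unique. Strong equilibria are known under several other structure conditions; see Ahuja \cite{Ah}, Lacker and Webster \cite{LW}, Dianetti \cite{Di}, Tangpi and Wang \cite{TW}, and Bayraktar, He, Yu and Yuan \cite{BHYY}. A game without a strong equilibrium is given in \cite{CDL}. It comes from a stochastic differential equation whose volatility is only continuous and which has no strong solution. For backward equations, see Buckdahn and Engelbert \cite{BE}. We know of no earlier example with additive noise and smooth bounded couplings.

The obstacle to removing strictness is the continuity equation. Without strictness, the Lasry--Lions computation only shows that two solutions are transported by the same field $-D_pH_t(Du_t,x)$. In the deterministic case one concludes with the Hamiltonian flow \cite{CH}, which is not available here. The theory of Ambrosio \cite{Am} does not apply, since the divergence of the field has a singular part. If $H$ has the form $\frac12a|p|^2+b\cdot p+f$ with scalar $a$, the field is one-sided Lipschitz, and \cite{CS} used \cite{BJM} to obtain uniqueness, optimal paths and approximate Nash equilibria. It is suggested in \cite{CS} that this form should not be needed.

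Our first two results confirm this. Theorem \ref{thm.flow} gives, for general convex $H$, a unique optimal path from almost every point. The key observation is that the second differences of $u$ along an optimal path give nonnegative supermartingales. We combine it with a count of scales in the spirit of Osgood's criterion and of Crippa and De Lellis \cite{CrDe}. Theorem \ref{thm.CE} gives uniqueness for the continuity equation whenever the initial measure avoids a certain $(d-1)$-rectifiable set. It rests on a second order estimate for the dependence of $u$ on the running cost.

The main result is Theorem \ref{thm.main}. If $F$ and $G$ are monotone, then \eqref{MFG} has a strong solution for every $\bar m_0$ with a finite first moment. The solution is unique if $\bar m_0$ does not charge $(d-1)$-rectifiable sets, a condition familiar from optimal transport \cite{GM}. The data need only be measurable in time. Existence follows from Minty's method \cite{Mi} applied to relaxed strategies; this method was used for deterministic MFG by Ferreira and Gomes \cite{FG}. Uniqueness can fail whenever $\bar m_0$ charges a hyperplane. Thus our condition on $\bar m_0$ is necessary and sufficient for $d=1$. For $d\ge2$ it has the optimal dimension, but we do not identify the exact class of initial measures.

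Lastly, Theorem \ref{thm.counter} shows that monotonicity cannot be dropped from the existence statement. For $H=|p|^2/2$ and any $d$, $\beta>0$ and $T$, there are smooth bounded $F$, $G$ and a smooth $\bar m_0$ for which \eqref{MFG0} has no strong solution.

\subsection*{Organization of the paper}
Section \ref{sec.HJ} treats the backward Hamilton--Jacobi equation, its optimal paths and its continuity equation. Section \ref{sec.MFG} contains the main theorem and an application to $N$-player games. The counterexample is built in Section \ref{sec.counter}.

\subsection*{Notation}
We write $(\F_t)$ for the augmented filtration of $W$. Processes are progressively measurable for $(\F_t)$ unless stated otherwise. The space $\mathcal P_1$ of probability measures on $\R^d$ with finite first moment carries the Wasserstein distance ${\bf d}_1$. Balls $B_r(x)$ are closed. We fix a smooth even probability density $\rho$ which is positive exactly on the open unit ball, and set $\rho_\ep=\ep^{-d}\rho(\cdot/\ep)$. The weight $\psi(x)=\exp(-\sqrt{1+|x|^2})$ satisfies $|D\psi|+|D^2\psi|\le C\psi$, and $\|\phi\|_\psi=\int|\phi|\psi\,dx$.

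Let $\Sc_K$ be the set of $\phi:\R^d\to\R$ with $|\phi|\le K$, $|D\phi|\le K$ and $D^2\phi\le KI$. It is convex and compact for locally uniform convergence, which is metrized on $\Sc_K$ by $\|\cdot\|_\psi$. The superdifferential is denoted by $D^+$.

\subsection*{Standing assumptions and terminology}
The Hamiltonian is a process with values in $C(\R^d\times\R^d)$. We impose the condition of \cite{CS}: there are positive constants $\lambda$, $C_0$ and $(C_R)_{R>0}$ such that, for all $(\omega,t)$ and in the sense of distributions,
\begin{equation}\label{H}\tag{H}
\begin{cases}
\text{(i) $H_t$ is convex in $p$,}\\
\text{(ii) } |H_t|+|D_pH_t|+|D^2_{pp}H_t|+|D^2_{px}H_t|\le C_R\ \text{ for }|p|\le R,\\
\text{(iii) } \lambda(p\cdot D_pH_t-H_t)+D^2H_t\,(q,z)\cdot(q,z)\ge-C_0\ \text{ for }q\in\R^d,\ |z|=1.
\end{cases}
\end{equation}
Here $D^2H_t$ is the Hessian in $(p,x)$. If $f$ is a process with values in $\Sc_{C_0}$, then $H-f$ also satisfies \eqref{H}, with constants independent of $f$.

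A map $\mathcal G:\R^d\times\mathcal P_1\to\R$ is \emph{monotone} if
\[
\int(\mathcal G(x,m)-\mathcal G(x,m'))(m-m')(dx)\ge0\quad\text{for all }m,m'\in\mathcal P_1,
\]
and \emph{strictly monotone} if, in addition, equality forces $m=m'$.

A subset of $\R^d$ is \emph{thin} if it is countably $\mathcal H^{d-1}$-rectifiable, that is, covered by an $\mathcal H^{d-1}$-null set and countably many Lipschitz images of $\R^{d-1}$. For $d=1$ this means countable.

\section{The backward stochastic Hamilton--Jacobi equation}\label{sec.HJ}

Throughout this section $H$ satisfies \eqref{H}, and $g$ is $\F_T$-measurable with values in $\Sc_{C_0}$. We study
\begin{equation}\label{HJ}
du_t=H_t(Du_t,x)\,dt+dM_t,\qquad u_T=g.
\end{equation}
The dimension of $W$ plays no role. The Lagrangian is $L_t(\alpha,x)=\sup_p\{-p\cdot\alpha-H_t(p,x)\}$. It may be infinite, and $L_t(\alpha,x)\ge R|\alpha|-C_R$ for every $R$.

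\subsection{The notion of solution and some preliminary estimates}

\begin{defn}\label{def.HJ}
A solution of \eqref{HJ} is a process $u$ with continuous paths in $\Sc_K$, for some constant $K$, such that $u_T=g$ and
\[
M_t(x)=u_t(x)-u_0(x)-\int_0^tH_s(Du_s(x),x)\,ds
\]
is a martingale for a.e.\ $x$.
\end{defn}

This is the notion of \cite{CS}, with the normalization $M_0=0$. Note that $u_0$ is deterministic.

We use the following standard facts about $\phi\in\Sc_K$; see \cite{AAC,CaSi}. The set $D^+\phi(x)$ is nonempty, compact and convex, and is upper semicontinuous in $(\phi,x)$. It is a singleton exactly at the points of differentiability, whose complement is thin. In particular, $\phi\mapsto D\phi$ is continuous from $\Sc_K$ to $L^1(\psi\,dx)$. The derivative of $\phi$ at $x$ in a direction $z$ is $\min_{q\in D^+\phi(x)}q\cdot z$. By Alexandrov's theorem, $\phi$ has a second order expansion at almost every point.

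By \eqref{H}, for each $R$ there is $C$ such that
\begin{equation}\label{joint}
H_t(p,x)+C|x|^2\ \text{ is convex on }B_R\times\R^d.
\end{equation}
Since $H_t$ is bounded on this set, it is also uniformly Lipschitz there. Moreover, in the sense of distributions,
\begin{equation}\label{div}
\dv\big(D_pH_t(D\phi,\cdot)\big)\le C\quad\text{for all }\phi\in\Sc_K.
\end{equation}
Indeed, for smooth $H_t$ and $\phi$ the left side is $\tr(D^2_{pp}H_t\,D^2\phi)+\tr D^2_{px}H_t$, and the general case follows by mollification.

For $\phi\in\Sc_K$ and $r>0$, let $Q_r\phi(x)$ be the closed convex hull of $\bigcup_{y\in B_r(x)}D^+\phi(y)$, and set
\[
Y_r\phi(x)=\sum_{i=1}^d\big(K|z_i|^2+2\phi(x)-\phi(x+z_i)-\phi(x-z_i)\big),\qquad z_i=2\sqrt d\,r\,e_i .
\]
Each term of the sum is nonnegative.

\begin{lem}\label{lem.osc}
We have $\diam Q_r\phi(x)\le2Kr+2Y_r\phi(x)/r$. For $r\le1$, $\|\diam Q_r\phi\|_\psi\le Cr$.
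\end{lem}

\begin{proof}
Take $q\in D^+\phi(x)$. The function $w(y)=\frac K2|y|^2+\phi(x)+q\cdot y-\phi(x+y)$ is convex and nonnegative, and $w(z_i)+w(-z_i)\le Y_r\phi(x)$. The convex hull of the $\pm z_i$ contains $B_{2r}$, so $0\le w\le Y_r\phi(x)$ on $B_{2r}$. Hence the subgradients of $w$ on $B_r$ have norm at most $Y_r\phi(x)/r$, which gives the first claim. Moving the second differences onto $\psi$ shows that $\|Y_r\phi\|_\psi\le Cr^2$, and the second claim follows.
\end{proof}

\subsection{Existence and uniqueness}
For data continuous in time, the next result is in \cite{CS}. We give a construction which needs only measurability.

\begin{thm}\label{thm.HJ}
Equation \eqref{HJ} has a unique solution. The constant $K$ depends only on $d$, $T$ and the constants in \eqref{H}.
\end{thm}

Uniqueness follows from the next lemma, which is Douglis' argument \cite{Do} in the form used in \cite{CS}.

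\begin{lem}\label{lem.stab}
Let $u^1,u^2$ be processes with continuous paths in $\Sc_K$ and $u^1_T=u^2_T$. Assume that, for a.e.\ $x$, $u^i_t-\int_0^t(H_s(Du^i_s,x)+e^i_s)\,ds$ is a martingale, with $e^i$ bounded. Then
\[
\sup_t\E\|u^1_t-u^2_t\|_\psi\le C\,\E\int_0^T\|e^1_s-e^2_s\|_\psi\,ds.
\]
\end{lem}

\begin{proof}
Let $w=u^1-u^2$ and $b=\int_0^1D_pH(\theta Du^1+(1-\theta)Du^2,x)\,d\theta$. Tanaka's formula gives, for a.e.\ $x$,
\[
\E|w_t|\le\E\int_t^T\big(-b_s\cdot D|w_s|+|e^1_s-e^2_s|\big)ds.
\]
The field $b$ is bounded and $\dv b\le C$ by \eqref{div}. Hence $-\int\psi\,b_s\cdot D|w_s|\,dx\le C\|w_s\|_\psi$, and Gronwall's lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.HJ}]
\emph{Step 1: an invariant cone.} Let $\mathcal C$ be the set of Borel maps $\phi:\R^d\to[0,\infty]$ such that
\[
\phi(x+z)+\phi(x-z)\le2\cosh(\sqrt\lambda|z|)\,\phi(x)\quad\text{for all }x,z.
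\]
This inequality is preserved by sums, averages, translations and infima. A bounded element of $\mathcal C$ lies in $\Sc_K$, with $K$ depending only on $\lambda$ and its bound.

Adding constants to $H$ and $g$ only adds an affine function of $t$ to $u$. We may thus assume that $g\in\mathcal C$, that $H_t(0,\cdot)\le0$, and that \eqref{H}(iii) holds with $0$ on the right side. Then $L\ge0$, and we claim that $L_t(\alpha,\cdot)\in\mathcal C$. The infinitesimal form of this fact is noted in \cite{CSS}.

Fix $p^\pm$, $x$ and $z\ne0$, and set $c=\cosh(\sqrt\lambda|z|)$. Let $p(s)$ solve $p''=\lambda p$ with $p(\pm|z|)=p^\pm$, so that $p^++p^-=2c\,p(0)$. If $H_t$ is smooth, then $h(s)=H_t(p(s),x+sz/|z|)$ satisfies $h''\ge\lambda h$ by \eqref{H}(iii). Hence $h(|z|)+h(-|z|)\ge2c\,h(0)$. This inequality holds in general, because mollifying $H_t$ changes \eqref{H}(iii) by an error which tends to zero locally uniformly in $p$. Therefore
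\[
\sum_\pm\big(-p^\pm\cdot\alpha-H_t(p^\pm,x\pm z)\big)\le2c\,L_t(\alpha,x),
\]
and the claim follows by maximizing in $p^\pm$.

\emph{Step 2: an approximate equation.} Define
\begin{gather*}
A_t\phi(x)=\inf_\alpha\{L_t(\alpha,x)+\ep^{-1}\phi(x+\ep\alpha)\},\\
(\mathcal Tv)_t(x)=\E\Big[e^{-(T-t)/\ep}g(x)+\int_t^Te^{-(s-t)/\ep}A_sv_s(x)\,ds\,\Big|\,\F_t\Big].
\end{gather*}
For continuous $\phi$ the infimum may be restricted to $\alpha=-D_pH_t(p,x)$ with $p$ rational, so it is measurable. The choice $p=0$ gives $A_t\phi\le C_1+\ep^{-1}\sup\phi$, where $C_1=\sup|H(0,\cdot)|$.

Consider the processes $v$, continuous in $(t,x)$, with $v_t\in\mathcal C$ and $v_t\le\|g\|_\infty+C_1(T-t)$. The map $\mathcal T$ preserves this set; a continuous version of $\mathcal Tv$ is obtained from rational $x$ and the Lipschitz bound. It is a contraction for the sup norm, with ratio $1-e^{-T/\ep}$. Its fixed point $u^\ep$ takes values in $\Sc_K$, with $K$ independent of $\ep$, and $u^\ep_t(x)-\int_0^th^\ep_s(x)\,ds$ is a martingale, where
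\[
h^\ep_s(x)=\sup_\alpha\Big\{-L_s(\alpha,x)-\frac{u^\ep_s(x+\ep\alpha)-u^\ep_s(x)}\ep\Big\}.
\]
By the coercivity of $L$, this supremum may be restricted to $|\alpha|\le C$. The same holds in the formula $H_s(p,x)=\sup_\alpha\{-L_s(\alpha,x)-p\cdot\alpha\}$ for $|p|\le K$. Hence $|h^\ep_s-H_s(Du^\ep_s,\cdot)|\le C\diam Q_{C\ep}u^\ep_s$, and Lemma \ref{lem.osc} gives $\|h^\ep_s-H_s(Du^\ep_s,\cdot)\|_\psi\le C\ep$ for small $\ep$.

\emph{Step 3: the limit.} By Lemma \ref{lem.stab}, $\sup_t\E\|u^\ep_t-u^{\ep'}_t\|_\psi\le C(\ep+\ep')$. Since $\phi\mapsto D\phi$ is uniformly continuous on $\Sc_K$, the bounded family $h^\ep$ is Cauchy in $L^2(\psi\,dx\,dt\,d\P)$. We have $u^\ep_t=\E[g-\int_t^Th^\ep_s\,ds\,|\,\F_t]$. By Doob's inequality, a subsequence of $u^\ep$ converges a.s.\ in $C([0,T];\Sc_K)$. The limit is a solution.
\end{proof}

\subsection{The relaxed control problem}
From now on $u$ is the solution of \eqref{HJ}, and $R$ is a bound for $|D_pH|$ on $\{|p|\le K\}$. It is convenient to use the truncated Lagrangian
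\[
L^\flat_t(\alpha,x)=\max_{|p|\le K+1}\{-p\cdot\alpha-H_t(p,x)\}\le L_t(\alpha,x).
\]
It is uniformly Lipschitz in $(\alpha,x)$ and, by \eqref{joint}, uniformly semiconcave in $x$.

A \emph{strategy} with initial law $\nu$ is a process $\mu$ of probability measures on $\R^d\times\R^d$ with the following properties. First, $\E\int_0^T\!\int|\alpha|\,\mu_t(dx,d\alpha)\,dt<\infty$. Second, a.s.\ and for a.e.\ $t$, the first marginal of $\mu_t$ is $m_t$, where $m=m^\mu$ is a narrowly continuous process which satisfies, a.s.,
\begin{equation}\label{strat}
\int\phi\,dm_t=\int\phi\,d\nu+\int_0^t\!\!\int D\phi(x)\cdot\alpha\,d\mu_s\,ds\quad\text{for all $t$ and }\phi\in C^1_b(\R^d).
\end{equation}
An adapted absolutely continuous path $\gamma$ with $\E\int_0^T|\dot\gamma_t|\,dt<\infty$ defines the strategy $\delta_{(\gamma_t,\dot\gamma_t)}$. The cost of a strategy is
\[
J(\mu)=\E\Big[\int_0^T\!\!\int L_t\,d\mu_t\,dt+\int g\,dm_T\Big],
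\]
and $J^\flat$ is defined in the same way with $L^\flat$.

\begin{lem}\label{lem.ito}
There is a progressively measurable $\Gamma_t(\alpha,x)\ge0$ such that:

(i) for every strategy, $\int u_t\,dm_t+\int_0^t\!\int(L^\flat_s-\Gamma_s)\,d\mu_s\,ds$ is a martingale;

(ii) $\Gamma_t(\alpha,x)=0$ if and only if $\alpha=-D_pH_t(q,x)$ for all $q\in D^+u_t(x)$, and then $L^\flat_t(\alpha,x)=L_t(\alpha,x)$;

(iii) $\Gamma_t(\alpha,x)=L^\flat_t(\alpha,x)+H_t(Du_t(x),x)+Du_t(x)\cdot\alpha$ if $u_t$ is differentiable at $x$.
\end{lem}

\begin{proof}
Let $v=u*\rho_\ep$ and $h=H(Du,\cdot)*\rho_\ep$. Then $v_t(x)-\int_0^th_s(x)\,ds$ is a bounded martingale for every $x$. For $t<t'$, \eqref{strat} gives
\[
\int v_{t'}\,dm_{t'}-\int v_t\,dm_t=\int_t^{t'}\!\!\int Dv_{t'}\cdot\alpha\,d\mu_s\,ds+\int(v_{t'}-v_t)\,dm_t .
\]
Given $\F_t$, the last term has the same conditional expectation as $\int_t^{t'}\!\int h_s\,dm_t\,ds$. We sum over a partition and let its mesh tend to zero, using the continuity in time of $Dv$ and $m$. It follows that
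\[
\int v_t\,dm_t-\int_0^t\!\!\int(h_s+Dv_s\cdot\alpha)\,d\mu_s\,ds\quad\text{is a martingale.}
\]

Fix $(\omega,s,x)$. The maps $z\mapsto(u_s(x+\ep z)-u_s(x))/\ep$ are uniformly semiconcave and converge locally uniformly to $\min_{q\in D^+u_s(x)}q\cdot z$. So their gradients converge, for a.e.\ $z$, to the minimizer $q(z)$. Hence $h_s(x)+Dv_s(x)\cdot\alpha\to\Gamma_s(\alpha,x)-L^\flat_s(\alpha,x)$, where
\[
\Gamma_s(\alpha,x)=\int\big[L^\flat_s(\alpha,x)+H_s(q(z),x)+q(z)\cdot\alpha\big]\rho(z)\,dz .
\]
Dominated convergence gives (i), and (iii) is clear.

The bracket is nonnegative. It vanishes exactly when $q(z)$ belongs to the compact convex set $Q=\{q\in B_K:\alpha=-D_pH_s(q,x)\}$. If $D^+u_s(x)\subset Q$, then $\Gamma_s(\alpha,x)=0$. Conversely, if $\Gamma_s(\alpha,x)=0$, then $\min_Qq\cdot z\le\min_{D^+u_s(x)}q\cdot z$ for a.e.\ $z\in B_1$, hence for all $z$. Thus $D^+u_s(x)\subset Q$. Finally, any point of $Q$ attains the supremum defining $L_s(\alpha,x)$.
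\end{proof}

This leads to a notion of solution for the continuity equation
\begin{equation}\label{CE}
\partial_tm_t=\dv(m_tD_pH_t(Du_t,x)),\qquad m_0=\nu,
\end{equation}
which makes sense for singular measures.

\begin{defn}\label{def.CE}
A narrowly continuous process $m$ of probability measures solves \eqref{CE} if, a.s., the following holds. For a.e.\ $t$ and $m_t$-a.e.\ $x$, the map $D_pH_t(\cdot,x)$ is constant on $D^+u_t(x)$. With this value in place of $D_pH_t(Du_t(x),x)$, \eqref{CE} holds in the sense of distributions.
\end{defn}

The first requirement is automatic if $m_t$ is absolutely continuous. A solution $m$ has the associated strategy $(id,-D_pH_t(Du_t,\cdot))\sharp m_t$. Taking expectations in Lemma \ref{lem.ito}(i) and using (ii), we obtain the following.

\begin{prop}\label{prop.verif}
Every strategy with initial law $\nu$ satisfies $J(\mu)\ge J^\flat(\mu)\ge\int u_0\,d\nu$. Each of $J(\mu)$ and $J^\flat(\mu)$ equals $\int u_0\,d\nu$ if and only if $m^\mu$ solves \eqref{CE} and $\mu$ is the associated strategy.
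\end{prop}

\subsection{The optimal paths}

\begin{thm}\label{thm.flow}
There is a jointly measurable adapted map $\Phi_t(x)$ such that:

(i) for a.e.\ $(x,\omega)$, $\Phi(x)$ is the only absolutely continuous solution of
\begin{equation}\label{incl}
\dot\gamma_t\in-D_pH_t(D^+u_t(\gamma_t),\gamma_t),\qquad\gamma_0=x;
\end{equation}

(ii) a.s.\ and for all $t$, $\Phi_t\sharp dx\le e^{Ct}dx$;

(iii) for a.e.\ $x$, $\Phi(x)$ is the only minimizer of $J$ among adapted paths from $x$, and its cost is $u_0(x)$.
\end{thm}

\begin{proof}
\emph{Step 1: almost optimal paths.} Let $\Phi^\ep$ be the flow of $b^\ep_t=-D_pH_t(Du_t*\rho_\ep,\cdot)$. This field is Lipschitz in $x$ and bounded by $R$. By \eqref{div}, $\Phi^\ep_t\sharp dx\le e^{Ct}dx$. Set
\[
\delta_\ep(x)=\E\int_0^T\Gamma_t(\dot\Phi^\ep_t(x),\Phi^\ep_t(x))\,dt .
\]
By Lemma \ref{lem.ito}(ii),(iii) and dominated convergence, for every $r$,
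\[
\int_{B_r}\delta_\ep\,dx\le e^{CT}\,\E\int_0^T\!\!\int_{B_{r+RT}}\Gamma_t(b^\ep_t(y),y)\,dy\,dt\longrightarrow0 .
\]
We restrict $\ep$ to a sequence along which $\delta_\ep\to0$ a.e. By Alexandrov's theorem, a.e.\ $x$ then satisfies
\begin{equation}\label{good}
\delta_\ep(x)\to0\qquad\text{and}\qquad\sup_{0<r\le1}r^{-2}Y_ru_0(x)<\infty .
\end{equation}

\emph{Step 2: a maximal inequality.} Fix such an $x$ and let $\gamma=\Phi^\ep(x)$. Apply Lemma \ref{lem.ito}(i) to the paths $\gamma$ and $\gamma\pm z_i$, which have the same velocity. Since $\Gamma\ge0$ and $L^\flat$ is semiconcave in $x$, the process
\[
Y_ru_t(\gamma_t)-\int_0^t\big(Cr^2+2d\,\Gamma_s(\dot\gamma_s,\gamma_s)\big)ds
\]
is a continuous supermartingale. Let $r_k=2^{-k}$ and $S_k=r_k^{-2}\sup_tY_{r_k}u_t(\gamma_t)$. As $Y_r\ge0$, optional stopping and \eqref{good} give, for $\Lambda>0$,
\begin{equation}\label{maximal}
\P(S_k>\Lambda)\le C(x)\,\big(1+4^k\delta_\ep(x)\big)/\Lambda .
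\end{equation}

\emph{Step 3: crossing many scales takes too long.} A \emph{$\kappa$-characteristic} is an absolutely continuous curve $\gamma'$ from $x$ such that $\dot\gamma'_t\in-D_pH_t(Q_\kappa u_t(\gamma'_t),\gamma'_t)$ for a.e.\ $t$. This is a property for fixed $\omega$. The solutions of \eqref{incl} and the curves $\Phi^{\ep'}(x)$ with $\ep'\le\kappa$ have it.

Fix integers $j,n\ge1$, let $\kappa=r_{j+n}/2$ and $\ep\le\kappa$, and let $\gamma'$ be a $\kappa$-characteristic. Suppose that $j<k\le j+n$ and $|\gamma'_t-\gamma_t|\le r_k/2$. Then $Q_\kappa u_t(\gamma'_t)$ and $Q_\kappa u_t(\gamma_t)$ both lie in $Q_{r_k}u_t(\gamma_t)$, and Lemma \ref{lem.osc} gives
\[
|\dot\gamma'_t-\dot\gamma_t|\le C_*r_k(1+S_k).
\]
So at least $1/(4C_*(1+S_k))$ units of time separate the first times at which $|\gamma'-\gamma|$ reaches $r_{k+1}/2$ and $r_k/2$. If $\sup_t|\gamma'_t-\gamma_t|\ge r_j$, it follows that
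\[
\sum_{k=j+1}^{j+n}\frac1{1+S_k}\le4C_*T .
\]
For $n\ge n_0(C_*T)$, this forces the event $E_{j,n,\ep}$ that more than half of these $S_k$ exceed $\sqrt n$. By \eqref{maximal} and Markov's inequality,
\[
\P(E_{j,n,\ep})\le2C(x)\big(1+4^{j+n}\delta_\ep(x)\big)/\sqrt n .
\]
Letting $\ep\to0$ and then $n\to\infty$, we see that $E=\bigcup_j\bigcap_{n\ge n_0}\bigcap_{\ep\le r_{j+n}/2}E_{j,n,\ep}$ has probability zero. It is jointly measurable in $(x,\omega)$. Outside $E$, for each $j$ there is $\kappa>0$ such that all $\kappa$-characteristics stay within $2r_j$ of each other.

\emph{Step 4: conclusion.} For a.e.\ $(x,\omega)$, Step 3 shows that \eqref{incl} has at most one solution and that $\Phi^\ep(x)$ converges uniformly to a curve $\Phi(x)$. Fatou's lemma gives (ii). By (ii), $u_t$ is differentiable at $\Phi_t(x)$ for a.e.\ $(x,\omega,t)$. At such points $b^\ep_t(\Phi^\ep_t(x))$ converges to $-D_pH_t(Du_t(\Phi_t(x)),\Phi_t(x))$, by the upper semicontinuity of $D^+$. Hence $\dot\Phi_t=-D_pH_t(Du_t(\Phi_t),\Phi_t)$, which proves (i). Claim (iii) follows from (i) and Proposition \ref{prop.verif}.
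\end{proof}

\subsection{Uniqueness for the continuity equation}
To treat singular measures we need a much smaller exceptional set than the one in Theorem \ref{thm.flow}.

\begin{thm}\label{thm.CE}
There is a deterministic thin set $\Sigma\subset\R^d$ such that \eqref{CE} has at most one solution whenever $\nu(\Sigma)=0$.
\end{thm}

We perturb the running cost by a parameter $\theta$ and look for the points at which the value is differentiable in $\theta$. For a function $v$ of $\theta$, write $\delta^2_hv=v(h)+v(-h)-2v(0)$. The next computation is of the same type as the one giving the convexity of the Monge--Amp\`ere energy along subgeodesics in K\"ahler geometry.

\begin{lem}\label{lem.conc}
If $v=v(x,\theta)$ belongs to $\Sc_K$ on $\R^{d+1}$, then, for all $h>0$,
\[
\int\delta^2_h\big[H_t(D_xv,x)\big]\psi\,dx\le C\int(Kh^2-\delta^2_hv)\,\psi\,dx .
\]
\end{lem}

\begin{proof}
By mollification we may assume that $v$ and $H_t$ are smooth. Let $A=D^2_{pp}H_t(D_xv,x)\ge0$, $P=KI-D^2_{xx}v$ and $s=K-v_{\theta\theta}$. Since $KI-D^2v\ge0$ on $\R^{d+1}$, we have $s\ge0$ and $D_xv_\theta\otimes D_xv_\theta\le sP$. Integrating by parts,
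\begin{align*}
\frac{d^2}{d\theta^2}\int H_t(D_xv,x)\,\psi\,dx&=\int\big(A\,D_xv_\theta\cdot D_xv_\theta-D_pH_t\cdot D_xs\big)\psi\,dx\\
&\le\int s\,\big[\psi\tr(AP)+\dv\big(\psi\,D_pH_t(D_xv,x)\big)\big]dx\\
&=\int s\,\big[\psi\,(K\tr A+\tr D^2_{px}H_t)+D\psi\cdot D_pH_t\big]dx\le C\int s\,\psi\,dx .
\end{align*}
It remains to multiply by $(h-|\theta|)_+$ and integrate in $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.CE}]
\emph{Step 1: a second order estimate.} Fix a bounded real process $\eta$ and $\varphi\in C^\infty_c(\R^d)$. We view
\[
H_t(p,x)-\eta_t\varphi(x)\sin\theta
\]
as a Hamiltonian with space variable $(x,\theta)\in\R^{d+1}$. It satisfies \eqref{H}, because $p\cdot D_pH_t-H_t\ge-H_t(0,x)$ is bounded below. Theorem \ref{thm.HJ} gives a solution $\hat u_t(x,\theta)$ with terminal value $g(x)$. After increasing $K$, it lies in $\Sc_K$ on $\R^{d+1}$. For a.e.\ $\theta$ by Fubini's theorem, and then for all $\theta$ by continuity, $\hat u(\cdot,\theta)$ solves the equation in $\R^d$ with $\theta$ frozen. In particular $\hat u(\cdot,0)=u$.

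Let $y_t=\E\int(Kh^2-\delta^2_h\hat u_t)\psi\,dx\ge0$. Since $\delta^2_h\sin=0$, the equation and Lemma \ref{lem.conc} give $y_t\le Ch^2+C\int_t^Ty_s\,ds$. Hence the nonnegative function $Z_h=Kh^2-\delta^2_h\hat u_0$ satisfies
\begin{equation}\label{second}
\int Z_h\,\psi\,dx\le Ch^2 .
\end{equation}

\emph{Step 2: the exceptional set.} Let $N$ be the set of $x$ such that $u_0$ is differentiable at $x$ but $\hat u_0(x,\cdot)$ is not differentiable at $0$. We claim that $\mathcal H^{d-1}(N)=0$.

If $x\in N$, the convex function $\theta\mapsto K\theta^2/2-\hat u_0(x,\theta)$ has a corner at $0$. So there is $c>0$ such that $Z_h(x)\ge2ch$ for all $h>0$. It is enough to treat the set $N'$ of points of $N\cap B_r$ for which this holds with a given $c$.

Let $x\in N'$. By upper semicontinuity, $D^+_x\hat u_0(y,\theta)$ shrinks to $\{Du_0(x)\}$ as $(y,\theta)\to(x,0)$. Hence $Z_h(y)-Z_h(x)=o(|y-x|)$ as $(y,h)\to(x,0)$. For any $\Lambda>0$, the set $N'$ is therefore covered by the increasing closed sets
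\[
A_j=\{x\in B_r:\ Z_h\ge ch\text{ on }B_{\Lambda h}(x)\text{ for all }h\le1/j\}.
\]
For small $h$, take a maximal family of disjoint balls of radius $\Lambda h$ centered in $A_j$. By \eqref{second}, their number $n$ satisfies $n(\Lambda h)^d\,ch\le C(r)h^2$, that is, $n(\Lambda h)^{d-1}\le C(r)/(c\Lambda)$. The doubled balls cover $A_j$, so $\mathcal H^{d-1}(A_j)\le C(r)/(c\Lambda)$. Letting $j\to\infty$ and then $\Lambda\to\infty$ proves the claim.

Since $u_0$ is differentiable outside a thin set, $\partial_\theta\hat u_0(x,0)$ exists for all $x$ outside a thin set $\Sigma_{\eta,\varphi}$.

\emph{Step 3: uniqueness.} Let $m$ solve \eqref{CE}. We use its associated strategy in the perturbed problem, whose Lagrangian is $L_t+\eta_t\varphi\sin\theta$. Proposition \ref{prop.verif} gives
\[
\int\hat u_0(x,\theta)\,\nu(dx)\le\int u_0\,d\nu+\sin\theta\ \E\int_0^T\eta_t\int\varphi\,dm_t\,dt,
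\]
with equality at $\theta=0$. If $\nu(\Sigma_{\eta,\varphi})=0$, both sides are differentiable at $0$, and so
\begin{equation}\label{deriv}
\E\int_0^T\eta_t\int\varphi\,dm_t\,dt=\int\partial_\theta\hat u_0(x,0)\,\nu(dx).
\end{equation}
Let $\eta$ run over a countable dense set of square integrable processes, chosen bounded. Let $\varphi$ run over a countable family which separates measures. If $\Sigma$ is the union of the corresponding $\Sigma_{\eta,\varphi}$ and $\nu(\Sigma)=0$, then the identities \eqref{deriv} determine $m$.
\end{proof}

\section{The monotone MFG system}\label{sec.MFG}

\subsection{Assumptions and the notion of solution}
Besides \eqref{H}, we assume that
\begin{equation}\label{FG}\tag{FG}
\begin{cases}
\text{$F_t(x,m)$ is progressively measurable and $G(x,m)$ is $\F_T$-measurable,}\\
\text{for all $(\omega,t)$, $m\mapsto F_t(\cdot,m)$ and $m\mapsto G(\cdot,m)$ are continuous from $\mathcal P_1$ to $\Sc_{C_0}$.}
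\end{cases}
\end{equation}

\begin{defn}\label{def.MFG}
A solution of \eqref{MFG} is a pair of processes $(u,m)$, with $m$ valued in $\mathcal P_1$, such that $u$ solves the first equation in the sense of Definition \ref{def.HJ} and $m$ solves the second in the sense of Definition \ref{def.CE}.
\end{defn}

The solutions for which $m$ has a bounded density are the solutions of \cite{CS}.

\subsection{The main result}

\begin{thm}\label{thm.main}
Assume \eqref{H} and \eqref{FG}, and that $F_t$ and $G$ are monotone for all $(\omega,t)$. Let $\bar m_0\in\mathcal P_1$.

(i) The system \eqref{MFG} has a solution.

(ii) The solution is unique if $\bar m_0$ vanishes on thin sets. It is unique for every $\bar m_0$ if $F_t$ is strictly monotone.

(iii) If $\bar m_0$ is absolutely continuous, then $m_t=\Phi_t\sharp\bar m_0$, where $\Phi$ is the flow of optimal paths. In particular $m_t$ is absolutely continuous, and $\|m_t\|_\infty\le e^{Ct}\|\bar m_0\|_\infty$.
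\end{thm}

\begin{rmk}
Uniqueness fails for some monotone data as soon as $\bar m_0$ charges a hyperplane, say $\{x_1=0\}$. Take $H=|p|^2/2$, $F=0$ and $G=(2/T)\cos x_1$ in \eqref{MFG}. Then $u$ is given by the Hopf--Lax formula. Let each player move the first coordinate at constant speed to the largest minimizer of $y\mapsto(y-x_1)^2/(2T)+(2/T)\cos y$. By Proposition \ref{prop.verif} this gives a solution, and so does the smallest minimizer. The two differ, since $y=0$ is not a minimizer when $x_1=0$. For $d=1$, uniqueness thus holds for all monotone data if and only if $\bar m_0$ has no atom.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Choose $K$ in Theorem \ref{thm.HJ} valid for all Hamiltonians $H-f$ with $f$ valued in $\Sc_{C_0}$. Define $R$ and $L^\flat$ from $H$ and this $K$. For strategies $\mu,\pi$ with initial law $\bar m_0$ and velocities in $B_R$, set
\[
J_\pi(\mu)=\E\Big[\int_0^T\!\!\int\big(L^\flat_t(\alpha,x)+F_t(x,m^\pi_t)\big)d\mu_t\,dt+\int G(x,m^\pi_T)\,dm^\mu_T\Big].
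\]
This is affine in $\mu$, and monotonicity gives
\begin{equation}\label{mono}
J_\pi(\mu)-J_\pi(\pi)\le J_\mu(\mu)-J_\mu(\pi).
\end{equation}

\emph{Step 1: a weakly compact set of strategies.} The set
\[
\mathcal M=\{m\in\mathcal P_1:\ m(|x|>r+RT)\le\bar m_0(|x|>r)\text{ for all }r\ge0\}
\]
is convex and compact in $\mathcal P_1$. Let $\mathcal Q$ be the set of probability measures on $\R^d\times B_R$ with first marginal in $\mathcal M$. It is convex and narrowly compact. Using countably many test functions, we identify it, affinely and homeomorphically, with a compact subset of $\ell^2$.

Let $\mathcal K$ be the set of $\mathcal Q$-valued strategies with initial law $\bar m_0$. It is a nonempty bounded convex subset of the Hilbert space $L^2(\Omega\times[0,T];\ell^2)$. Suppose that $\mu^n\in\mathcal K$ converges a.e.\ to $\mu$. By \eqref{strat} and the compactness of $\mathcal M$, a.s.\ $m^{\mu^n}_t$ converges in $\mathcal P_1$ for every $t$, and the limit satisfies \eqref{strat} with $\mu$. So $\mathcal K$ is closed, hence weakly compact. By dominated convergence, $(\pi,\mu)\mapsto J_\pi(\mu)$ is continuous for the norm topology. Being affine, each $J_\pi$ is then weakly continuous on $\mathcal K$.

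\emph{Step 2: Minty's argument.} For $\pi\in\mathcal K$, the set $\mathcal K_\pi=\{\mu\in\mathcal K:J_\pi(\mu)\le J_\pi(\pi)\}$ is weakly closed. Let $\pi^1,\dots,\pi^n\in\mathcal K$. For $\theta$ in the unit simplex, put $\mu^\theta=\sum_i\theta_i\pi^i$ and $a(\theta)=(J_{\mu^\theta}(\pi^i))_i$. By Brouwer's theorem, some $\theta$ is the projection of $\theta-a(\theta)$ onto the simplex. This means that $J_{\mu^\theta}(\mu^\theta)\le J_{\mu^\theta}(\pi^i)$ for all $i$. By \eqref{mono}, $\mu^\theta$ lies in every $\mathcal K_{\pi^i}$.

By compactness there is $\mu\in\bigcap_\pi\mathcal K_\pi$. Given $\pi$, let $\pi^s=(1-s)\mu+s\pi$ for $s\in(0,1]$. From $\mu\in\mathcal K_{\pi^s}$ we get $J_{\pi^s}(\mu)\le J_{\pi^s}(\pi)$. Letting $s\to0$,
\begin{equation}\label{equil}
J_\mu(\mu)\le J_\mu(\pi)\quad\text{for all }\pi\in\mathcal K .
\end{equation}

\emph{Step 3: existence.} Let $m=m^\mu$. Let $u$ solve \eqref{HJ} with Hamiltonian $H_t-F_t(\cdot,m_t)$ and terminal value $G(\cdot,m_T)$, and let $\Phi$ be its flow. The cost $J^\flat$ of this problem is $J_\mu$.

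By Fubini's theorem, a.e.\ $z$ has the property that Theorem \ref{thm.flow} applies at $x+z$ for $\bar m_0$-a.e.\ $x$. For such $z$, let $\pi_t$ be the image of $\bar m_0$ under $x\mapsto(\Phi_t(x+z)-z,\dot\Phi_t(x+z))$. Then $\pi\in\mathcal K$. The costs and $u_0$ are Lipschitz in $x$, so
\[
J_\mu(\pi)\le\int u_0\,d\bar m_0+C|z| .
\]
Letting $z\to0$ and using \eqref{equil}, we find $J_\mu(\mu)\le\int u_0\,d\bar m_0$. By Proposition \ref{prop.verif}, $m$ solves \eqref{CE}. This proves (i).

\emph{Step 4: uniqueness.} Let $(u,m)$ and $(u',m')$ be solutions, with associated strategies $\mu$ and $\pi$. By Proposition \ref{prop.verif}, the left side of \eqref{mono} is nonnegative and the right side is nonpositive. So both vanish.

If $F_t$ is strictly monotone, equality in \eqref{mono} gives $m=m'$. In general, $J_\mu(\pi)=J_\mu(\mu)=\int u_0\,d\bar m_0$. By Proposition \ref{prop.verif}, $m'$ then solves the continuity equation associated with $u$. If $\bar m_0$ vanishes on thin sets, Theorem \ref{thm.CE} gives $m=m'$. In both cases $u=u'$ by Theorem \ref{thm.HJ}. This proves (ii).

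If $\bar m_0$ is absolutely continuous, then $\Phi_t\sharp\bar m_0$ solves \eqref{CE}. So (iii) follows from Theorems \ref{thm.CE} and \ref{thm.flow}(ii).
\end{proof}

\subsection{Application to games with $N$ players}
We consider the game of \cite{CS}, written in the shifted variables. The initial positions $Z^i$ are independent, have law $\bar m_0$, and are independent of $W$. Player $i$ chooses an absolutely continuous path $\gamma^i$ from $Z^i$, adapted to $W$ and to all the $Z^j$, and pays
\[
\E\Big[\int_0^T\big(L_t(\dot\gamma^i_t,\gamma^i_t)+F_t(\gamma^i_t,m^{N,i}_t)\big)dt+G(\gamma^i_T,m^{N,i}_T)\Big],\qquad m^{N,i}_t=\frac1{N-1}\sum_{j\ne i}\delta_{\gamma^j_t}.
\]
The next result was proved in \cite{CS} for quadratic Hamiltonians. Given Theorem \ref{thm.flow}, the argument is the same.

\begin{prop}
Under the assumptions of Theorem \ref{thm.main}, let $\bar m_0$ be absolutely continuous and $\ep>0$. For $N$ large, no player can gain more than $\ep$ by deviating alone from the paths $\gamma^i=\Phi(Z^i)$.
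\end{prop}

\begin{proof}
By symmetry, consider player $1$. Given $W$, the $\Phi_t(Z^j)$ are independent with law $m_t$, so ${\bf d}_1(m^{N,1}_t,m_t)\to0$ a.s. By \eqref{FG}, for each $r$,
\[
\omega_{N,r}=\E\Big[\int_0^T\sup_{B_r}|F_t(\cdot,m^{N,1}_t)-F_t(\cdot,m_t)|\,dt+\sup_{B_r}|G(\cdot,m^{N,1}_T)-G(\cdot,m_T)|\Big]\longrightarrow0 .
\]
Since $L\ge|\alpha|-C$, the path $\Phi(Z^1)$ and all profitable deviations satisfy $\E\sup_t|\gamma^1_t|\le C$. For such paths, replacing $m^{N,1}$ by $m$ changes the cost by at most $\omega_{N,r}+C/r$. After this replacement, $\Phi(Z^1)$ is optimal by Theorem \ref{thm.flow}(iii), applied conditionally on the $Z^j$. We choose $r$ and then $N$ large.
\end{proof}

\section{A system without strong solution}\label{sec.counter}

\subsection{The nonexistence result}

\begin{thm}\label{thm.counter}
Let $d\ge1$, $\beta>0$, $T>0$ and $H(p,x)=|p|^2/2$. There are a probability density $\bar m_0\in C^\infty_c(\R^d)$ and deterministic maps $F,G:\R^d\times\mathcal P_1\to\R$, which are bounded and Lipschitz together with all their derivatives in $x$, such that \eqref{MFG0} has no strong solution. That is, \eqref{MFG} with the data \eqref{shift} has no solution in the sense of Definition \ref{def.MFG}.
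\end{thm}

We first find a finite dimensional forward-backward equation with no adapted solution, and then realize it with groups of players.

\begin{prop}\label{prop.FB}
There are smooth maps $f:\R^5\to\R^5$ and $g:\R^5\times\R\to\R^5$, bounded with all their derivatives, such that no adapted absolutely continuous process $X$ satisfies
\begin{equation}\label{FB}
X_0=0,\qquad\dot X_t=\E\Big[g(X_T,W^1_T)+\int_t^Tf(X_s)\,ds\,\Big|\,\F_t\Big]\quad\text{for a.e.\ }t.
\end{equation}
\end{prop}

The equation will have a resonance at time $2T/3$. A forcing of any positive size produces a response of order one, while zero forcing produces none. A negative feedback, decided before time $T/3$, then requires a response inside this gap.

\subsection{The forward-backward equation}
Let $\tau=T/3$ and $\E_t=\E[\,\cdot\,|\F_t]$. Fix $\varphi\in C^\infty_c((\tau,T))$ such that, for some $c,C>0$,
\begin{equation}\label{phi}
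c(t-2\tau)^2\le1-\varphi(t)\le C(t-2\tau)^2\quad\text{on }[\tau,T].
\end{equation}
For $\xi=\E\xi+\int_0^TZ^\xi_t\cdot dW_t$ in $L^2(\F_T)$, set
\[
P\xi=-\int_0^T\varphi'(t)\,\E_t\xi\,dt=\int_\tau^T\varphi(t)Z^\xi_t\cdot dW_t .
\]
Fix also a smooth, odd, nondecreasing $\sigma$ with $\sigma'$ compactly supported, $\sigma(r)=r$ on $[-1,1]$ and $|\sigma(r)|\le\min(|r|,2)$. Let $\Theta=\sin W^1_T$.

\begin{lem}\label{lem.gap}
There is $a\in(0,1]$ with the following property. Let $\ep$ be $\F_\tau$-measurable with values in $[0,1]$, and let $\xi\in L^2(\F_T)$ solve
\[
\xi=\sigma(P\xi+\ep\Theta).
\]
Then, a.s., $\E_\tau\xi^2=0$ on $\{\ep=0\}$ and $\E_\tau\xi^2\ge2a$ on $\{\ep>0\}$.
\end{lem}

\begin{proof}
The bilinear form
\[
\mathcal D(\zeta,\xi)=\E_\tau[\zeta(\xi-P\xi)]=\E_\tau\zeta\ \E_\tau\xi+\E_\tau\int_\tau^T(1-\varphi)\,Z^\zeta\cdot Z^\xi\,dt
\]
is symmetric and nonnegative. We write $\mathcal D(\xi)=\mathcal D(\xi,\xi)$, $v=\E_\tau\xi^2$ and $k=\E_\tau[\Theta\xi]$. Let $\eta=P\xi+\ep\Theta-\xi$. The properties of $\sigma$ give $\eta\xi\ge|\eta|$. For bounded $\zeta$,
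\begin{equation}\label{test}
\mathcal D(\zeta,\xi)+\E_\tau[\eta\zeta]=\ep\,\E_\tau[\Theta\zeta].
\end{equation}
The choice $\zeta=\xi$ yields
\begin{equation}\label{energy}
\mathcal D(\xi)+\E_\tau|\eta|\le\ep k .
\end{equation}
On $\{\ep=0\}$ we get $\mathcal D(\xi)=0$. Since $1-\varphi>0$ a.e., this gives $v=0$. We now work on $\{\ep>0\}$, with constants depending only on $T$ and $\varphi$.

\emph{A lower bound for $k$.} For $0<\delta\le\tau$, let
\[
\zeta=\cos(W^1_{2\tau})\,\sin\big((W^1_{2\tau+\delta}-W^1_{2\tau})/\sqrt\delta\big).
\]
Then $|\zeta|\le1$, $\E_{2\tau}\zeta=0$, and $Z^\zeta$ vanishes outside $[2\tau,2\tau+\delta]$. So $\mathcal D(\zeta)\le C\delta^2$ by \eqref{phi}. A Gaussian computation gives
\[
\E_{2\tau}[\Theta\zeta]=e^{-(1+\tau)/2}\sinh(\sqrt\delta)\cos^2W^1_{2\tau},\qquad\E_\tau\cos^2W^1_{2\tau}\ge\tfrac12(1-e^{-2\tau}).
\]
Using \eqref{test}, the inequality $\mathcal D(\zeta,\xi)\le\frac14\mathcal D(\zeta)+\mathcal D(\xi)$ and \eqref{energy}, we find
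\[
c\,\ep\sqrt\delta\le C\delta^2+\ep k .
\]
This holds a.s.\ for all rational $\delta$, hence for all $\delta\in(0,\tau]$. Taking $\delta=c'\ep^{2/3}$ with $c'$ small, we obtain $k\ge c\,\ep^{1/3}$.

\emph{An upper bound for $k$.} Since $|\Theta|\le1$ and $|Z^\Theta|\le1$, we have $k\le|\E_\tau\xi|+\E_\tau\int_\tau^T|Z^\xi_t|\,dt$. For $\delta\le\tau$, split the integral according to whether $|t-2\tau|\le\delta$. The Cauchy--Schwarz inequality, \eqref{phi} and \eqref{energy} give
\[
k\le\sqrt{2\delta v}+C\sqrt{\mathcal D(\xi)/\delta}\le\sqrt{2\delta v}+\frac k2+\frac{C\ep}\delta .
\]
So $k\le C(\sqrt{\delta v}+\ep/\delta)$. This also holds for $\delta>\tau$, because $k\le\sqrt v$. Minimizing in $\delta$ gives $k\le C(\ep v)^{1/3}$. Together with the lower bound, this shows that $v$ is at least a positive constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.FB}]
Let $w_1=-\varphi'$. Let $w_2\in C^\infty(\R)$ be positive on $(0,\tau)$, vanish elsewhere, and have integral $1$. Let $e:\R\to[0,1]$ be smooth with bounded derivatives, with $e(q)>0$ exactly when $q<a$. Let $\vartheta\in C^\infty_c(\R)$ satisfy $\vartheta(s)=s$ for $|s|\le4T$. For $x\in\R^5$ and $y\in\R$, set $\Xi=\sigma(x_4+e(x_5)\sin y)$ and
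\[
g(x,y)=(1,\ \Xi,\ \Xi^2,\ 0,\ 0),\qquad f(x)=\big(0,\ 0,\ 0,\ \tfrac12w_1''(x_1)\vartheta(x_2),\ \tfrac12w_2''(x_1)\vartheta(x_3)\big).
\]
Suppose that $X$ solves \eqref{FB}. Put $\xi=\Xi(X_T,W^1_T)$ and $v_t=\E_t\xi^2$. Then
\[
X^1_t=t,\qquad X^2_t=\int_0^t\E_s\xi\,ds,\qquad X^3_t=\int_0^tv_s\,ds,
\]
and $\vartheta$ acts as the identity on $X^2$ and $X^3$.

Let $N$ be a bounded martingale, $I_t=\int_0^tN_s\,ds$, and let $w$ be smooth and vanish near $T$. Since $\E_tI_s=I_t+(s-t)N_t$ for $s\ge t$, we have
\[
\E_t\int_t^T\tfrac12w''(s)I_s\,ds=\tfrac12\big(w(t)N_t-w'(t)I_t\big).
\]
The integral of the right side over $[0,T]$ is $\int_0^Tw(t)N_t\,dt$. Therefore
\[
X^4_T=P\xi,\qquad X^5_T=\int_0^\tau w_2(t)\,v_t\,dt .
\]

Thus $\ep=e(X^5_T)$ is $\F_\tau$-measurable and $\xi=\sigma(P\xi+\ep\Theta)$. By Lemma \ref{lem.gap}, $v_\tau\ge2a$ on $\{X^5_T<a\}$ and $v_\tau=0$ on $\{X^5_T\ge a\}$. As $v$ is a martingale, it follows that
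\[
0\ge\E\big[(v_\tau-a)(X^5_T-a)\big]=\int_0^\tau w_2(t)\,\E(v_t-a)^2\,dt .
\]
So $v_t=a$ for a.e.\ $t<\tau$. Brownian martingales are continuous, hence $v_\tau=a$. This contradicts Lemma \ref{lem.gap}.
\end{proof}

\subsection{The construction of the game}

\begin{proof}[Proof of Theorem \ref{thm.counter}]
Let $f,g$ be as in Proposition \ref{prop.FB}, $A=\|g\|_\infty+T\|f\|_\infty$ and $l\ge2AT+2$. Take $\chi\in C^\infty_c((-4l,4l))$ with $\chi(s)=s$ on $[-l,l]$ and $|\chi'|\le1$. For $i=1,\dots,5$, set
\[
c_i=10\,i\,l,\qquad\chi_i(s)=\chi(s-c_i)+\chi(-s-c_i).
\]
The $\chi_i$ have disjoint supports. For $m\in\mathcal P_1$, define
\[
\langle m\rangle=\int y_1\,m(dy),\qquad\mathcal X_i(m)=5\int\chi_i(y_1-\langle m\rangle)\,m(dy).
\]
The data are
\begin{gather*}
\bar m_0(x)=\frac1{10}\sum_{i=1}^5\big(\rho(x-c_ie_1)+\rho(x+c_ie_1)\big),\qquad
F(x,m)=-\sum_{i=1}^5\chi_i(x_1-\langle m\rangle)\,f_i(\mathcal X(m)),\\
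G(x,m)=-\sum_{i=1}^5\chi_i(x_1-\langle m\rangle)\,g_i\big(\mathcal X(m),\langle m\rangle/\sqrt{2\beta}\big).
\end{gather*}
They have the stated regularity. The shift \eqref{shift} leaves $F$ unchanged. It turns $G$ into the map $\tilde G$ in which the last argument of $g_i$ is $W^1_T+\langle m\rangle/\sqrt{2\beta}$.

Suppose that $(u,m)$ is a solution. The results of Section \ref{sec.HJ} do not use monotonicity. They show that $m_t=\Phi_t\sharp\bar m_0$ and that, for a.e.\ $x$, the path $\gamma=\Phi(x)$ minimizes
\[
\E\Big[\int_0^T\big(\tfrac12|\dot\gamma_t|^2+F(\gamma_t,m_t)\big)dt+\tilde G(\gamma_T,m_T)\Big].
\]
Perturbing $\dot\gamma$ by bounded processes, we obtain
\begin{equation}\label{euler}
\dot\gamma_t=-\E_t\Big[D_x\tilde G(\gamma_T,m_T)+\int_t^TD_xF(\gamma_s,m_s)\,ds\Big].
\end{equation}
In particular $|\dot\gamma|\le A$. Since $\langle\bar m_0\rangle=0$, this gives $|\langle m_t\rangle|\le AT$.

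Let $x\in B_1(\pm c_ie_1)$. Then $\gamma_t\cdot e_1-\langle m_t\rangle$ stays within $2AT+1<l$ of $\pm c_i$. In that region $\chi_i'=\pm1$ and the other $\chi_j$ vanish. So \eqref{euler} reads $\dot\gamma_t=\pm\alpha^i_te_1$, where
\[
\alpha_t=\E_t\Big[g\big(\mathcal X(m_T),W^1_T+\langle m_T\rangle/\sqrt{2\beta}\big)+\int_t^Tf(\mathcal X(m_s))\,ds\Big].
\]
Each of the ten groups thus moves rigidly, and opposite groups have opposite velocities. It follows that $\langle m_t\rangle=0$ and, as $\rho$ is even, that $\mathcal X(m_t)=\int_0^t\alpha_s\,ds$. Hence $\mathcal X(m_t)$ solves \eqref{FB}, which is impossible.
\end{proof}

\begin{rmk}
A single public coin toss makes \eqref{FB} solvable. Enlarge the filtration by a fair sign $\xi$, independent of $W$ and revealed at time $2\tau$. Then $-\int_0^T\varphi'(t)\,\E_t\xi\,dt=\xi$, $v\equiv1$ and $e(1)=0$. So the formulas for $X$ in the proof of Proposition \ref{prop.FB} define a solution. This agrees with the existence of weak solutions in \cite{CDL,CSS}.
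\end{rmk}

\begin{rmk}
Proposition \ref{prop.FB} also gives a game with nondegenerate individual noise and no strong equilibrium, if costs of linear growth are allowed. Let the state $(x,y)\in\R^5\times\R$ start at $0$. Let it be driven by the control $\alpha$, by an individual Brownian motion in $\R^6$ and, in the coordinate $y$ only, by $W^1$. Take the running cost $\frac12|\alpha|^2-x\cdot f(\bar x_t)$ and the terminal cost $-x\cdot g(\bar x_T,\bar y_T)$, where $(\bar x,\bar y)$ is the mean of the population. In a strong equilibrium we would have $\bar y=W^1$, and $\bar x$ would solve \eqref{FB}.
\end{rmk}

\end{document}
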